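# Prevalent graphs over arbitrary compact spaces: sharp box counts and one-dimensional probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balka determined the box dimensions of the graph of a prevalent continuous map $K\to\mathbb R^d$ when the compact metric space $K$ is uncountable and has finitely many isolated points. We determine them for every compact metric space, and we replace the logarithmic loss in his counting estimate by an optimal one. We also show that prevalence is witnessed by a subspace of dimension at most $\lceil d/2\rceil$. A single line suffices whenever a Kakeya estimate holds in $\mathbb R^{d+1}$. Conversely, the existence of such a line implies the Kakeya set conjecture in $\mathbb R^{d+1}$.

## 1. Introduction

Throughout, $(K,\rho)$ is a non-empty compact metric space and $d\ge1$. We use the maximum norm on $\mathbb R^d$ and the maximum metric on $K\times\mathbb R^d$. The graph of $f\in C(K,\mathbb R^d)$ is then isometric to $(K,\rho_f)$, where
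$$\rho_f(x,y)=\max\{\rho(x,y),|f(x)-f(y)|\}.$$
A set is *$r$-separated* if its distinct points are at distance greater than $r$. Let $N_r(X)$ be the largest size of an $r$-separated subset of $X$, and put $N_r(f)=N_r(\operatorname{graph}f)$. Balls $B(x,r)$ are closed, and $|E|$ is the Lebesgue measure of a set $E$. "The four dimensions" are $\underline{\dim}_B$, $\overline{\dim}_B$, $\dim_H$ and $\dim_P$.

A subset of $C(K,\mathbb R^d)$ is *prevalent* if it contains a Borel set $\mathcal B$ for which some random element $F$ satisfies $\Pr(f+F\in\mathcal B)=1$ for every $f$. It is *$k$-prevalent* if it contains a Borel set $\mathcal B$ for which there are $g_1,\dots,g_k$ with $f+\sum t_ig_i\in\mathcal B$ for every $f$ and almost every $t\in\mathbb R^k$. The span of the $g_i$ is called a *probe*. A $k$-prevalent set is prevalent, and $1$-prevalence is the strongest of these notions.

### Previous results

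The best previous result on box dimension that I know of is the main theorem of Balka [2].

> **Theorem (Balka).** If $K$ is uncountable and has finitely many isolated points, then a prevalent $f\in C(K,\mathbb R^d)$ satisfies
> $$\underline{\dim}_B\operatorname{graph}f=\underline{\dim}_BK+d,\qquad \overline{\dim}_B\operatorname{graph}f=\overline{\dim}_BK+d.$$

Recent work such as [14] still uses it with these hypotheses. For perfect $K$, Balka's proof gives
$$N_{2^{-n}}(f)\ge n^{-2d}\,2^{nd}N_{2^{-n}}(K)\quad\text{for all large }n,\tag{1}$$
using an infinite-dimensional measure. The following results are also known.

* For uncountable $K$, the prevalent graph has Hausdorff dimension $\dim_HK+d$ [3] and packing dimension $\dim_PK+d$ [2]. These are the largest possible values.
* Balka's formula can fail when there are infinitely many isolated points [10]. For $K\subset\mathbb R$ and $d=1$, Kelgiannis and Laschos [12] computed $\sup_f\overline{\dim}_B\operatorname{graph}f$, which is the Baire-generic value [10].
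* Gruslys et al. [8] obtained one-dimensional probes for the box dimensions when $d=1$ and $K\subset\mathbb R^m$ meets all small grid cubes in path-connected sets.
* Fraser and Hyde [7] obtained one-dimensional probes for $\dim_H$ and $\dim_P$ when $d=1$ and the corresponding dimension of $K$ is zero.

Balka [2, Section 6] asked the following two questions.

**(Q1)** For arbitrary $K$, is each box dimension of the prevalent graph equal to its supremum over all continuous maps?

**(Q2)** Do the four dimensions satisfy the *intertwining condition*: for all $f,g$,
$$\dim\operatorname{graph}(f+tg)\ge\dim\operatorname{graph}g\quad\text{for almost every }t\in\mathbb R\,?$$

For Hausdorff dimension on $C[0,1]$, (Q2) is a question of Fraser and Hyde [6]. They also asked whether the Hausdorff dimension theorem for real-valued functions holds $1$-prevalently [7].

### New results

Call $A\subset K$ *$n$-admissible* if $\#(A\cap B(x,2^{-n}))\le2^{nd}$ for every $x\in A$. Define
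$$G_n=\max\{\#A: A\subset K\text{ is $n$-admissible}\}.$$
This is a metric analogue of the grid count in [12].

**Theorem A.** *Let $K$ be any non-empty compact metric space and let $d\ge1$.*

*(a) Every $f\in C(K,\mathbb R^d)$ satisfies $N_{2^{1-n}}(f)\le G_n$ for all large $n$.*

*(b) For any positive sequence $\varepsilon_n\to0$, a prevalent $f$ satisfies $N_{2^{-n}}(f)\ge\varepsilon_nG_n$ for all large $n$.*

*(c) A prevalent $f$ satisfies*
$$\underline{\dim}_B\operatorname{graph}f=\liminf_{n\to\infty}\frac{\log_2G_n}{n}=\max_g\underline{\dim}_B\operatorname{graph}g,$$
$$\overline{\dim}_B\operatorname{graph}f=\limsup_{n\to\infty}\frac{\log_2G_n}{n}=\max_g\overline{\dim}_B\operatorname{graph}g.$$

*(d) If $K$ is infinite and has finitely many isolated points, then $G_n\sim2^{nd}N_{2^{-n}}(K)$, and every $f$ satisfies $N_{2^{-n}}(f)=o(G_n)$.*

This answers (Q1) and contains Balka's theorem. It also shows that $n^{-2d}$ in (1) can be replaced by a positive sequence if and only if that sequence tends to zero.

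The next theorem uses the following statement.

> **$(\mathrm K_d)$** For every $\varepsilon>0$ there is $p\ge1$ such that the following holds for all small $\delta$. Let $\mathbb T$ be a family of $\delta$-neighbourhoods of unit segments in the unit ball of $\mathbb R^{d+1}$, with $\delta$-separated directions. If $Y(T)\subset T$ is measurable and $|Y(T)|\ge\lambda|T|$ for each $T\in\mathbb T$, then
> $$\Big|\bigcup_{T}Y(T)\Big|\ge\delta^\varepsilon\lambda^p\sum_T|T|.$$

Its status is as follows.

* $(\mathrm K_1)$ is Córdoba's classical $L^2$ estimate [5].
* $(\mathrm K_2)$ is due to Wang and Zahl [18, Theorem 1.2]; see also [9].
* For every $d$, $(\mathrm K_d)$ follows from the Kakeya maximal conjecture in $\mathbb R^{d+1}$, and hence from the local smoothing conjecture (see [17]). OpenAI has recently released a proof of local smoothing in all dimensions [16]; see also [19]. I have not checked that proof, so I keep $(\mathrm K_d)$ as an explicit hypothesis for $d\ge3$.

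Given a splitting $d=d_1+\dots+d_k$, write
$$t*v=(t_1v_1,\dots,t_kv_k)\qquad(t\in\mathbb R^k,\ v_i\in\mathbb R^{d_i}).$$

**Theorem B.** *Assume $(\mathrm K_{d_i})$ for $i=1,\dots,k$. For every $K$ and all $f,g\in C(K,\mathbb R^d)$, each of the four dimensions satisfies*
$$\dim\operatorname{graph}(f+t*g)\ge\dim\operatorname{graph}g\quad\text{for almost every }t\in\mathbb R^k.$$

**Corollary C.** *For every $K$ and $d$, the set of maps whose graphs simultaneously maximize all four dimensions is $\lceil d/2\rceil$-prevalent. For $d=1,2$, and for every $d$ for which $(\mathrm K_d)$ holds, this set is $1$-prevalent and the answer to (Q2) is yes.*

The case $d=1$ answers both questions of Fraser and Hyde. That case, and $d$-prevalence for all $d$, need only Córdoba's estimate. Granting [16], Corollary C gives $1$-prevalence and answers (Q2) for every $d$.

The last two results show that a Kakeya input is unavoidable in Corollary C, and that an infinite-dimensional measure is unavoidable in Theorem A(b).

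**Theorem D.** *Let $K$ be the triadic Cantor set, and let $\dim$ be $\underline{\dim}_B$ or $\dim_H$. Suppose that*
$$\{f\in C(K,\mathbb R^d):\dim\operatorname{graph}f=\dim K+d\}$$
*is $1$-prevalent. Then every compact $B\subset\mathbb R^{d+1}$ containing a unit segment in every direction has $\dim B=d+1$.*

**Proposition E.** *There is a perfect $K$ for which the prevalent set of Theorem A(b), with $\varepsilon_n=1/\log(n+1)$, is not $k$-prevalent for any $k$.*

## 2. Proof of Theorem A

In this section $r=2^{-n}$. Let $K'$ be the set of non-isolated points of $K$. Then
$$2^{nd}N_r(K')\le G_n\le2^{nd}N_r(K).\tag{2}$$
For the upper bound, cover an admissible set by the $r$-balls centred at a maximal $r$-separated subset of it. For the lower bound, take an $r$-separated subset of $K'$ and replace each of its points by $2^{nd}$ distinct points of $K$ sufficiently close to it. In particular, $G_n\ge2^{nd}$ when $K$ is infinite.

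### Upper bounds

Let $\omega(r)=\sup\{|f(x)-f(y)|:\rho(x,y)\le r\}$. By uniform continuity, $\omega(r)\to0$.

*Proof of (a).* Let $A$ be $2r$-separated for $\rho_f$, and let $x\in A$. The set $A\cap B(x,r)$ has $\rho$-diameter at most $2r$. So $f$ maps it injectively to a $2r$-separated subset of a cube of side $2\omega(r)$. Its size is therefore at most $(\omega(r)/r+1)^d$. This is at most $r^{-d}$ once $\omega(r)+r\le1$, and then $A$ is $n$-admissible. ∎

*Proof of (d).* The difference $N_r(K)-N_r(K')$ is bounded and $N_r(K)\to\infty$, so (2) gives the first assertion.

Put $L=\lceil\omega(r)/r\rceil+1$. Colour $x\in K$ by the vector $\lfloor f(x)/r\rfloor$ modulo $L$. Suppose that $x,y$ have the same colour and $\rho(x,y)\le r$. The two integer vectors differ by at most $L-1$ in each coordinate, so they are equal, and $\rho_f(x,y)\le r$.

Thus each colour class of an $r$-separated set for $\rho_f$ is $r$-separated for $\rho$. Hence
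$$N_r(f)\le L^dN_r(K)\le(\omega(r)+2r)^d\,r^{-d}N_r(K)=o(G_n).\qquad∎$$

### The lower bound

**Lemma 1.** *Let $A$ be $n$-admissible with $m=\#A\ge1$. Let $0<a\le1$ and $c=(a/3)^d$. For $x\in A$, fix $y_x\in\mathbb R^d$ and let the $U_x$ be independent and uniform on $[0,a]^d$. Then $Z=N_r(\{(x,y_x+U_x):x\in A\})$ satisfies*
$$\Pr(Z<cm/2)\le\frac4{c^2m}.$$

*Proof.* Join distinct $x,x'\in A$ by an edge if $\rho(x,x')\le r$ and $|y_x+U_x-y_{x'}-U_{x'}|\le r$. Then $Z$ is the independence number of this random graph. By admissibility,
$$\mathbb E\deg x\le r^{-d}(2r/a)^d=(2/a)^d.$$
The Caro–Wei inequality states that $Z\ge\sum_x(1+\deg x)^{-1}$. (Order the vertices at random and keep those that precede all their neighbours.) By Jensen's inequality,
$$\mathbb EZ\ge\frac m{1+(2/a)^d}\ge cm.$$

Changing one $U_x$ changes $Z$ by at most $1$. Revealing the $U_x$ one at a time therefore writes $Z-\mathbb EZ$ as a sum of $m$ martingale differences bounded by $1$. So $\operatorname{Var}Z\le m$, and Chebyshev's inequality finishes the proof. ∎

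*Proof of (b).* If $K$ is finite, then $N_r(f)=G_n=\#K$ for large $n$, and the claim is trivial. Assume that $K$ is infinite. The sets $\{f:N_r(f)\ge b\}$ are open, so the property in (b) defines a Borel set. As in [2], we use a random series and the Borel–Cantelli lemma.

Let $a_j=2^{-j}$ and $c_j=(a_j/3)^d$. Choose $n_1<n_2<\cdots$ such that
$$\varepsilon_n\le c_j/2\quad\text{and}\quad4c_j^{-2}\le2^{n/2}\qquad\text{for all }n\ge n_j.$$
Let $A_n$ be $n$-admissible of size $G_n$, and put $E_j=\bigcup_{n_j\le n<n_{j+1}}A_n$. This set is finite. For each $j$, choose continuous functions $\varphi_{j,x}:K\to[0,1]$, $x\in E_j$, with pairwise disjoint supports and $\varphi_{j,x}(x)=1$.

Let the $U_{j,x}$ be independent, with $U_{j,x}$ uniform on $[0,a_j]^d$, and set
$$F=\sum_{j\ge1}\sum_{x\in E_j}\varphi_{j,x}U_{j,x}.$$
The $j$th inner sum has norm at most $2^{-j}$, so $F$ is a random element of $C(K,\mathbb R^d)$.

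Fix $f$, and let $n_j\le n<n_{j+1}$. Condition on all $U_{i,x}$ with $i\ne j$. For $x\in A_n$ we then have $(f+F)(x)=y_x+U_{j,x}$ with $y_x$ fixed. Lemma 1 gives
$$\Pr\big(N_{2^{-n}}(f+F)<\varepsilon_nG_n\big)\le\frac4{c_j^2G_n}\le2^{-n/2}.$$
These probabilities are summable, which proves (b). ∎

Part (c) follows from (a), together with (b) for $\varepsilon_n=1/n$.

**Examples.** By (2), Balka's formula holds whenever $K'$ is non-empty and has the same box dimensions as $K$, even if $K$ is countable.

For $K=\{0\}\cup\{j^{-\beta}:j\ge1\}$ with $\beta>0$, both prevalent box dimensions equal
$$\max\Big\{d,\frac{d+1}{\beta+1}\Big\}.$$
Indeed, put $J=\lceil r^{-(d+1)/(\beta+1)}\rceil$. Covering $[0,J^{-\beta}]$ by intervals of length $r$ gives
$$G_n\le J+r^{-d}(J^{-\beta}/r+1)\le2J+r^{-d}.$$
Conversely, $G_n\ge r^{-d}$ by (2). Also, for a small constant $c>0$, the first $\lfloor cJ\rfloor$ points of the sequence have gaps at least $4r^{d+1}$, so they form an admissible set.

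## 3. From tubes to graphs

Fix $d=d_1+\dots+d_k$ and assume $(\mathrm K_{d_i})$ for all $i$. Let $Q=[0,1]^k$ and
$$T_\delta(a,v)=\{(t,z)\in Q\times\mathbb R^d:|z-a-t*v|\le\delta\}.$$
This set has measure $(2\delta)^d$. For a Borel set $E\subset Q\times\mathbb R^d$, define
$$D_\delta(E,\lambda)=\{v\in\delta\mathbb Z^d\cap[0,1]^d:\ |E\cap T_\delta(a,v)|>\lambda(2\delta)^d\text{ for some }a\in\mathbb R^d\}.$$

**Lemma 2.** *For every $\varepsilon>0$ there are $C,p\ge1$ such that, for all $\delta,\lambda\in(0,1]$ and all Borel $E$,*
$$\delta^d\,\#D_\delta(E,\lambda)\le C\delta^{-\varepsilon}\lambda^{-p}|E|.$$

*Proof.* If $D_\delta(E,\lambda)\ne\emptyset$, then $|E|\ge\lambda(2\delta)^d$. So we may assume that $\delta$ is small.

For $k=1$ the lemma is a renormalization of $(\mathrm K_d)$. Choose one tube for each $v\in D_\delta(E,\lambda)$, and group the tubes by the unit lattice cube containing $a$. The unions of the different groups have bounded overlap, so it suffices to treat one group.

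After a translation and a dilation by a constant depending only on $d$, each tube of the group lies in a standard $\delta$-tube in the unit ball, of comparable volume and with direction $(1,v)$. These tubes split into boundedly many families with $\delta$-separated directions. Apply $(\mathrm K_d)$ to each family, taking for $Y(T)$ the image of $E\cap T_\delta(a,v)$.

For $k>1$ we use induction. Divide the blocks into two non-empty groups, of total dimensions $d'$ and $d''$. After reordering coordinates, the ambient space is a product $X'\times X''$, and every tube is a product $T'\times T''$. Let $E^w\subset X'$ be the section of $E$ at $w\in X''$. For each grid point $v'$, put
$$F(v')=\{w\in X'':v'\in D_\delta(E^w,\lambda/2)\}.$$
This set is Borel, since the translation parameter $a$ may be restricted to rational points.

Suppose that $T'\times T''$ witnesses $(v',v'')\in D_\delta(E,\lambda)$. By Fubini's theorem,
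$$\lambda<\frac\lambda2+\frac{|F(v')\cap T''|}{|T''|}.$$
Hence $v''\in D_\delta(F(v'),\lambda/2)$. Applying the induction hypothesis twice gives
$$\begin{aligned}
\delta^d\,\#D_\delta(E,\lambda)&\le C\delta^{-\varepsilon}\lambda^{-p}\,\delta^{d'}\sum_{v'}|F(v')|\\
&=C\delta^{-\varepsilon}\lambda^{-p}\int_{X''}\delta^{d'}\,\#D_\delta(E^w,\lambda/2)\,dw\\
&\le C^2\delta^{-2\varepsilon}\lambda^{-2p}|E|.
\end{aligned}$$
Since $\varepsilon$ is arbitrary, the lemma follows. ∎

A general compact metric space has no grid with boundedly many neighbouring cells. We use instead the standard ball-growing argument (cf. Awerbuch [1]).

**Lemma 3.** *Let $A$ be a non-empty finite metric space and let $r>0$. There are subsets $A^1,A^2,\ldots$ of $A$ of diameter at most $2r\log_2\#A$, at mutual distances greater than $r$, with $\sum_j\#A^j\ge\#A/2$.*

*Proof.* Let $S$ be the set of remaining points, initially $A$. Pick $x\in S$ and the least integer $i\ge0$ such that
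$$\#(S\cap B(x,(i+1)r))\le2\,\#(S\cap B(x,ir)).$$
Minimality gives $2^i\le\#A$. Take $S\cap B(x,ir)$ as the next subset, and delete $B(x,(i+1)r)$ from $S$. At least half of the deleted points are kept, and all remaining points are more than $r$ away from the kept ones. Repeat until $S$ is empty. ∎

Now let $f,g\in C(K,\mathbb R^d)$ with $g(K)\subset[0,1]^d$. Put
$$h_t=f+t*g,\qquad R_n=n^22^{-n}.$$

**Lemma 4.** *For all $s,\varepsilon>0$ there are $c>0$ and $p\ge1$ such that the following holds for all large $n$. Let $A\subset K$ be $R_n$-separated for $\rho_g$, with $\#A\ge2^{ns}$. For $x\in A$, let $Y_x\subset Q$ be a Borel set with $|Y_x|\ge\lambda>0$. Put $A_t=\{x\in A:t\in Y_x\}$. Then for some $t\in Q$,*
$$N_{2^{-n}}(h_t|_{A_t})\ge c\,\lambda^p\,2^{n(s-\varepsilon)}.$$

*Proof.* Let $r=2^{-n}$. We may assume that $\#A=\lceil2^{ns}\rceil$, so that $2r\log_2\#A\le R_n$ for large $n$. Apply Lemma 3 to $(A,\rho)$.

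Each $A^j$ has $\rho$-diameter at most $R_n$. Hence $|g(x)-g(y)|>R_n\ge r$ for distinct $x,y\in A^j$. The grid points $v_x=r\lfloor g(x)/r\rfloor$, $x\in A^j$, are therefore distinct. Let
$$E^j=\bigcup_{x\in A^j}\{(t,z)\in T_r(f(x),v_x):t\in Y_x\}.$$
All these $v_x$ belong to $D_r(E^j,\lambda/2)$, so Lemma 2 gives
$$|E^j|\ge c_1r^{d+\varepsilon}\lambda^p\,\#A^j.$$

The section of $E^j$ at $t$ lies within distance $2r$ of $h_t(A^j\cap A_t)$. Its measure is thus at most $(6r)^dN_r(h_t(A^j\cap A_t))$. Since the $A^j$ are more than $r$ apart,
$$\int_QN_r(h_t|_{A_t})\,dt\ge\sum_j\int_QN_r\big(h_t(A^j\cap A_t)\big)\,dt\ge6^{-d}c_1r^\varepsilon\lambda^p\,\frac{\#A}2.$$
As $|Q|=1$, the lemma follows. ∎

## 4. Proofs of Theorem B and Corollary C

Replacing $g$ by $ag+b$, with $a>0$ and $b\in\mathbb R^d$, does not affect the assertion of Theorem B. So we may assume that $g(K)\subset[0,1]^d$. Replacing $f$ by $f+t_0*g$ for $t_0\in\mathbb Z^k$, we need only consider $t\in Q$. We may also assume that the relevant dimension of $\operatorname{graph}g$ is positive. It is allowed to be infinite.

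### Box dimensions

Let $0<u<s$ and $\varepsilon=(s-u)/2$. Put
$$I=\{n:N_{R_n}(g)\ge2^{ns}\},\qquad W_n=\{t\in Q:N_{2^{-n}}(h_t)\le2^{nu}\}.$$
The sets $W_n$ are closed. Let $n\in I$ be large with $|W_n|>0$, and apply Lemma 4 with $Y_x=W_n$ for all $x$. The resulting $t$ lies in $W_n$, since otherwise $A_t$ would be empty. Hence $2^{nu}\ge c|W_n|^p2^{n(s-\varepsilon)}$, that is,
$$|W_n|\le c^{-1/p}2^{-n\varepsilon/p}.$$
By the Borel–Cantelli lemma, almost every $t\in Q$ satisfies $N_{2^{-n}}(h_t)>2^{nu}$ for all large $n\in I$.

Box dimensions can be computed along the scales $R_n$, and $\log_2(1/R_n)\sim n$. So $I$ contains all large integers if $s<\underline{\dim}_B\operatorname{graph}g$, and $I$ is infinite if $s<\overline{\dim}_B\operatorname{graph}g$. In either case the corresponding dimension of $\operatorname{graph}h_t$ is at least $u$ for almost every $t$. Letting $u,s$ range over the rationals proves both box cases.

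### Hausdorff dimension

For $u>0$ and $m\ge1$, let $\mathcal O_m(u)$ be the set of $h\in C(K,\mathbb R^d)$ for which there are finitely many closed sets $F_i$ covering $K$, and integers $n_i\ge m$, with
$$\operatorname{diam}_{\rho_h}F_i<2^{-n_i},\qquad\sum_i2^{-n_iu}\le1.\tag{3}$$
The same cover works for all maps sufficiently near $h$, so $\mathcal O_m(u)$ is open. Put $\mathcal O(u)=\bigcap_m\mathcal O_m(u)$. By compactness and the definition of Hausdorff dimension,
$$\dim_H\operatorname{graph}h<u\ \Longrightarrow\ h\in\mathcal O(u)\ \Longrightarrow\ \dim_H\operatorname{graph}h\le u.$$
In particular, $h\mapsto\dim_H\operatorname{graph}h$ is Borel.

Fix $0<u<s<\sigma<\dim_H\operatorname{graph}g$ and $\varepsilon=(s-u)/2$. It suffices to show that the Borel set $W=\{t\in Q:h_t\in\mathcal O(u)\}$ is null. Suppose that $|W|>0$. We select a single scale by pigeonholing, as in the usual passage from Kakeya estimates to Hausdorff dimension [4].

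By Frostman's lemma for compact metric spaces [15, Theorem 8.17], there is a Borel probability measure $\mu$ on $K$ giving mass at most $C_0R^\sigma$ to every $\rho_g$-ball of radius $R$. Take $m$ large, so that in particular $\sum_{n\ge m}2n^{-2}<|W|$.

By the Lindelöf property, $W$ splits into countably many Borel pieces, on each of which a single cover satisfies (3) for $h=h_t$. Let $Z_n$ be the set of $(x,t)\in K\times W$ such that $x\in F_i$ for some member of the cover assigned to $t$ with $n_i=n$. The sets $Z_n$, $n\ge m$, are Borel and cover $K\times W$. Hence for some $n\ge m$,
$$(\mu\times\mathrm{Leb})(Z_n)\ge2n^{-2}.$$

Put $Y_x=\{t:(x,t)\in Z_n\}$ and $X=\{x:|Y_x|\ge n^{-2}\}$. Then $\mu(X)\ge n^{-2}$. A maximal $R_n$-separated subset $A$ of $(X,\rho_g)$ therefore satisfies
$$\#A\ge\frac{n^{-2}}{C_0R_n^\sigma}\ge2^{ns},$$
provided $m$ is large.

By (3), each $A_t$ is covered by at most $2^{nu}$ sets of $\rho_{h_t}$-diameter less than $2^{-n}$. Lemma 4 with $\lambda=n^{-2}$ gives
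$$2^{nu}\ge c\,n^{-2p}\,2^{n(u+\varepsilon)}.$$
The constants do not depend on $m$, so this is false when $m$ is large. Thus $|W|=0$.

### Packing dimension

We use two standard facts about a compact metric space $X$; see [2, Lemmas 2.1 and 2.2].

1. If $\dim_PX>s>0$, then $X$ has a non-empty compact subset all of whose non-empty relatively open subsets have upper box dimension at least $s$.
2. Conversely, if $X$ has such a subset, then $\dim_PX\ge s$.

All the metrics $\rho_h$ induce the topology of $K$. For each rational $s$ with $0<s<\dim_P\operatorname{graph}g$, apply the first fact to $(K,\rho_g)$ to obtain a compact set $L_s$. Let $L_{s,i}$ be the closures of the members of a countable base of non-empty open subsets of $L_s$.

Apply the upper box case to each $L_{s,i}$. For almost every $t$, the map $h=h_t$ then satisfies
$$\overline{\dim}_B\operatorname{graph}(h|_{L_{s,i}})\ge s\quad\text{for all }s,i.\tag{4}$$
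Taking closures does not change upper box dimension. So, by the second fact, (4) implies $\dim_P\operatorname{graph}h\ge\dim_P\operatorname{graph}g$. This completes the proof of Theorem B. ∎

### Proof of Corollary C

There is a map $g$ whose graph maximizes all four dimensions. If $K$ is uncountable, a prevalent $g$ does so, by Theorem A and the Hausdorff and packing results of [3, 2] quoted in Section 1. If $K$ is countable, every graph has Hausdorff and packing dimension zero, and Theorem A suffices.

Let $\mathcal B$ consist of the maps $h$ that satisfy (4) and whose graphs have the same Hausdorff, lower box and upper box dimensions as that of $g$. This set is Borel and depends only on $g$. All its members maximize the four dimensions.

By Theorem B and its proof, $f+t*g\in\mathcal B$ for every $f$ and almost every $t\in\mathbb R^k$. So the $k$ block components of $g$ span a probe. Taking all $d_i\le2$ allows $k=\lceil d/2\rceil$. Under $(\mathrm K_d)$ we may take $k=1$, and Theorem B is then exactly the intertwining condition. ∎

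## 5. Optimality

### Proof of Theorem D

We use a Baire category argument in the spirit of Körner [13] and Keleti–Máthé [11]. Suppose that a compact set $B\subset\mathbb R^{d+1}$ contains a unit segment in every direction, and that $\dim B<s<d+1$. Note that $s>1$. We show that no $g\in C(K,\mathbb R^d)$ spans a probe.

Call a set *$m$-small* if it is covered by finitely many open axis-parallel cubes with sides $\ell_i<1/m$ and $\sum_i\ell_i^s<1/m$. In the lower box case, require in addition that all $\ell_i$ be equal. A finite union of translates of a fixed dilate of $B$ is $m$-small for every $m$. Put
$$S(f)=\{(t,f(x)+tg(x)):t\in[0,1],\ x\in K\}.$$
The set $\mathcal U_m=\{f:S(f)\text{ is $m$-small}\}$ is open. We claim that it is dense.

Fix $f_0$ and $\eta>0$. Choose $L$ so large that, for every $v\in g(K)$, the dilate $LB$ contains a segment
$$\{w_v+t(1,v):-1\le t\le2\}.$$
Choose $0<\theta<1$ with $\theta(1+\|g\|)<\eta$. For $x\in K$, pick $q_x\in\theta\mathbb Z^{d+1}$ such that $w_{g(x)}+q_x=(\tau_x,b_x)$ is within $\theta$ of $(0,f_0(x))$.

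The $q_x$ are bounded, so only finitely many occur. Hence $B'=\bigcup_x(LB+q_x)$ is $m$-small. Let $O$ be the union of the corresponding open cubes. With $a_x=b_x-\tau_xg(x)$, we have
$$|a_x-f_0(x)|<\eta,\qquad\{(t,a_x+tg(x)):t\in[0,1]\}\subset B'\subset O.$$

For all $y$ in a clopen neighbourhood of $x$, we still have $|a_x-f_0(y)|<\eta$ and $\{(t,a_x+tg(y)):t\in[0,1]\}\subset O$. Take a finite subcover and make it disjoint. Assigning the value $a_x$ on the corresponding piece gives a locally constant $f$ with $\|f-f_0\|<\eta$ and $S(f)\subset O$. This proves the claim.

By Baire's theorem there is $f\in\bigcap_m\mathcal U_m$. For the $m$th cover of $S(f)$, let $\psi_m(t)$ be the sum of $\ell_i^{s-1}$ over the cubes meeting $\{t\}\times\mathbb R^d$. Then $\int_0^1\psi_m<1/m$. By Fatou's lemma, $\liminf_m\psi_m(t)=0$ for almost every $t\in[0,1]$.

Let $\alpha=\log2/\log3=\dim K$. The product of $K$ with a cube of side $\ell\le1$ is covered by $O(\ell^{-\alpha})$ sets of diameter at most $\ell$. Therefore, for almost every $t\in[0,1]$,
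$$\dim\operatorname{graph}(f+tg)\le\alpha+s-1<\dim K+d.$$
So $g$ does not span a probe. ∎

### Proof of Proposition E

Let $K=\{o\}\sqcup\bigsqcup_{j\ge1}K_j$, where $K_j$ is a Cantor space of diameter at most $2^{-j}$. Put each point of $K_j$ at distance $2^{-j}$ from $o$ and from every point of $K_i$ with $i>j$. This defines a perfect compact metric space.

Write $r_j=2^{-j-1}$. The number $N_{r_j}(K\setminus K_j)$ depends only on $K_1,\dots,K_{j-1}$. So we can choose the $K_j$ inductively, each with many points at mutual distance $2^{-j}$, such that
$$N_{r_j}(K_j)\ge j\,N_{r_j}(K\setminus K_j).$$
By (2), $G_{j+1}=r_j^{-d}N_{r_j}(K)$.

Let $g_1,\dots,g_k$ be given. Adding constants does not change graph counts, so assume $g_i(o)=0$. List the grids $2^{-m}\mathbb Z^k\cap[0,1]^k$, $m=1,2,\dots$, one after another as a sequence $(t^j)$. Every $t\in[0,1]^k$ then satisfies $|t-t^j|\le Cj^{-1/k}$ for infinitely many $j$.

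Define $f=-\sum_it^j_ig_i$ on $K_j$, and $f(o)=0$. This map is continuous. For $t\in[0,1]^k$, the map $h=f+\sum_it_ig_i$ is bounded, and is $O(j^{-1/k})$ on $K_j$ for infinitely many $j$.

If $|h|\le b$ on a set $X$, then $N_r(h|_X)\le(2b/r+1)^dN_r(X)$. Applying this to $K_j$ and to its complement gives, for infinitely many $j$,
$$N_{r_j}(h)\le C'\big(j^{-d/k}+j^{-1}\big)G_{j+1}<\frac{G_{j+1}}{\log(j+2)}.$$
So the property in Theorem A(b) fails for every $t\in[0,1]^k$, and the $g_i$ do not span a probe. ∎
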